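\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theom}{Theorem}[section]
\newtheorem{lem}[theom]{Lemma}
\newtheorem{cor}[theom]{Corollary}
\newtheorem{prp}[theom]{Proposition}
\newtheorem{ex}[theom]{Example}
\numberwithin{equation}{section}
\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Hom}{\sf Hom}
\DeclareMathOperator{\Ext}{\sf Ext}
\DeclareMathOperator{\Ker}{\sf Ker}
\DeclareMathOperator{\ch}{\sf ch}

\title[BGG resolutions at arbitrary central charge]{BGG resolutions for the $\mathcal{N}=2$ superconformal algebra at arbitrary central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

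\begin{document}

\begin{abstract}
We give an explicit Bernstein--Gelfand--Gelfand type resolution of every simple highest weight module over the $\mathcal{N}=2$ superconformal algebra, for every central charge. We then determine exactly which of these modules can be resolved by ordinary Verma modules, without spectral flow twists. As an application, we show that all simple modules of an $\mathcal{N}=2$ minimal model have such a resolution if and only if the model is unitary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Verma modules over the Neveu--Schwarz $\mathcal{N}=2$ superconformal algebra $\mf{ns}_2$ behave less well than those over the Virasoro algebra. They may contain subsingular vectors \cite{GR,ST}, and homomorphisms between them may have kernels. For this reason, resolutions of Bernstein--Gelfand--Gelfand (BGG) type are usually built from a larger family, which includes chiral Verma modules and spectral flow twists.

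B.\,Feigin, A.\,Semikhatov, V.\,Sirota and I.\,Tipunin \cite{FSST} found such resolutions for the admissible modules, by means of the correspondence with $\widehat{\mf{sl}}_2$ discovered in \cite{FST} and proved by R.\,Sato \cite{Sa}. S.\,Koshida and R.\,Sato \cite[Theorem 1.1]{KS} then obtained one for every simple module over the simple vertex operator superalgebra $L_c$ of central charge
$$c=c_{p,p'}=3\Bigl(1-\frac{2p'}{p}\Bigr)\qquad(p\geq2,\ p'\geq1\text{ coprime}).$$
The fusion rules at these central charges have since been determined (see e.g.\,\cite{NORW}). For general highest weights, A.\,Semikhatov and V.\,Sirota \cite{SS} classified the embedding diagrams of Verma modules, with a separate discussion of $c=3$, but left the resolutions aside.

Two questions arise. Does \emph{every} simple highest weight module have a BGG type resolution? And when can the twisted and chiral modules be avoided, so that one has a BGG resolution in the original sense? The second question is a real one for superalgebras: the natural module of $\mf{sl}_{1|2}$ has no resolution by Verma modules \cite[Example 5.1]{CKL}.

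\subsection{Main Results}

We answer both questions for all highest weights. Write $c=3(1-2a)$ with $a\in\C$, and put $\HH:=\Z+\half$. Let $\M_{h,q}$ be the Verma module of $(L_0,J_0)$-weight $(h,q)$, and $\LL_{h,q}$ its simple quotient. We call $q$ the \emph{charge} of $\M_{h,q}$. Set
$$h_q(u):=qu+a\bigl(u^2-\tfrac14\bigr),\qquad n_q(u,w):=q+a(u+w),$$
so that
\begin{equation}\label{diff}
h_q(w)-h_q(u)=(w-u)\,n_q(u,w).
\end{equation}
A \emph{root} of $(h,q)$ is an element $u\in\HH$ with $h=h_q(u)$. The weight is \emph{atypical} if it has a root, and \emph{typical} otherwise. For $u\in\HH$ we denote by $\K(u,q)$ the twisted chiral Verma module defined in \S\ref{nsnot}.

Given $q$, we write $w\to w'$, and call this a \emph{step}, if
$$w'-w\in\Z,\qquad n_q(w,w')\in\Z,\qquad (w'-w)\bigl(n_q(w,w')-\half\bigr)>0.$$
Let $\Pi(u,q)$ be the set of numbers reached from $u$ in zero or more steps. The \emph{rank} of $w\in\Pi(u,q)$ is the greatest length of a chain of steps from $u$ to $w$. The set $\Pi_d(u,q)$ of elements of rank $d$ has at most two members. We put $\Pi^*_d:=\Pi_d$ if $|\Pi_e|=2$ for all $0<e<d$, and $\Pi_d^*:=\emptyset$ otherwise.

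\begin{theom}\label{Main1}
For all $c,h,q\in\C$ there is an exact sequence
$$\cdots\to C_2\to C_1\to C_0\to\LL_{h,q}\to0$$
with the following terms.
\begin{enumerate}
\item Suppose that $(h,q)$ is atypical. If it has a positive root, let $u$ be the least one and put $q':=q$. Otherwise let $u$ be the greatest negative root and put $q':=q+1$. Then $C_d=\bigoplus_{w\in\Pi^*_d(u,q')}\K(w,q')$.
\item Suppose that $(h,q)$ is typical. If $a=q=0$, then $\M_{h,q}$ is simple. Otherwise choose $u\in\C$ with $h=h_q(u)$ and $h\neq h_q(u-m)$ for all $m\in\Z_{>0}$. Then $C_d=\bigoplus_{w\in\Pi^*_d(u,q)}\M_{h_q(w),q}$.
\end{enumerate}
\end{theom}

This extends \cite[Theorem 1.1]{KS} from $L_{c_{p,p'}}$-modules to all simple highest weight modules. For $c\neq3$ the proof follows the plan of \cite{KS}, and the submodule structure behind it goes back to \cite{Mal,FST,SS}; see also \cite{KR} for the characters of the corresponding relaxed $\widehat{\mf{sl}}_2$-modules. At $c=3$ there is no corresponding level of $\widehat{\mf{sl}}_2$, and we use a contraction of that algebra.

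Our principal result concerns the second question. An \emph{untwisted resolution} is a resolution by finite direct sums of Verma modules $\M_{h',q'}$. Typical simple modules have one by Theorem \ref{Main1}. The \emph{mirror} automorphism $J_m\mapsto-J_m$, $G^\pm_r\mapsto G^\mp_r$ changes the signs of $q$ and of the roots. So it suffices to treat weights with a positive root.

\begin{theom}\label{Main2}
Let $c\in\C$, and let $u$ be the least positive root of $(h,q)$. Put
\begin{align*}
\Sigma^-&:=\{w\in\HH\mid w<u,\ n_q(u,w)\in\Z_{<0}\},\\
\Sigma^+&:=\{w\in\HH\mid w>u,\ n_q(u,w)\in\Z_{>0}\}.
\end{align*}
Then $\LL_{h,q}$ has an untwisted resolution if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $\Sigma^-=\emptyset$, and either $|\Sigma^+|\leq1$ or $c=3$.
\item[(ii)] $a=p'/p$ for coprime positive integers $p,p'$, the weight $(h,q)$ has a negative root $v$, and either $p'=1$ or $p$ divides $u-v$.
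\end{enumerate}
\end{theom}

In \S\ref{app} we deduce that the twists in \cite[Theorem 1.1]{KS} can be removed for all simple modules precisely in the unitary case.

\begin{theom}\label{Main3}
Let $c=c_{p,p'}$.
\begin{enumerate}
\item If $p'=1$, every simple $L_c$-module has an untwisted resolution with $2d+1$ Verma modules in degree $d$.
\item If $p'>1$, a simple $L_c$-module has an untwisted resolution if and only if it is typical. In particular, $L_c$ itself has none.
\end{enumerate}
\end{theom}

The numbers $2d+1$ already occur in the ``$3,5,7,\dots$'' resolution of \cite{FSST}, which is formed of \emph{twisted} Verma modules. The embedding diagrams in the unitary case were studied in \cite{Do}.

\section{BGG type resolution for $\widehat{\mf{sl}}_2$ and its contraction}

\subsection{Notations}

Fix $a,q\in\C$. Let $\mf a$ be the algebra with generators $e_m,f_m,I_m$ $(m\in\Z)$ and relations
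\begin{gather*}
[e_m,f_n]=I_{m+n}+(1-2a)m\delta_{m+n,0},\qquad [I_m,I_n]=2a(1-2a)m\delta_{m+n,0},\\
[I_m,e_n]=2ae_{m+n},\qquad [I_m,f_n]=-2af_{m+n},\qquad[e_m,e_n]=[f_m,f_n]=0.
\end{gather*}
If $a\neq0$, this is $\widehat{\mf{sl}}_2$ at level $a^{-1}-2$, with $e_m=\sqrt aE_m$, $f_m=\sqrt aF_m$ and $I_m=aH_m$. If $a=0$, we impose in addition $I_m=q\delta_{m,0}$, so that $[e_m,f_n]=(m+q)\delta_{m+n,0}$.

We consider smooth graded modules $Y=\bigoplus_{n\in\Z}Y_n$, where $e_m,f_m,I_m$ have degrees $1,-1,0$ and $I_0$ acts on $Y_n$ by $q+2an$. Submodules and homomorphisms are graded. The \emph{energy} operator on $Y_n$ is
$$D:=\begin{cases}L_0^{\sf Sug}-q^2/4a&(a\neq0),\\[2pt] e_0f_0+\sum_{m>0}(e_{-m}f_m+f_{-m}e_m)+(n-\half)q&(a=0).\end{cases}$$
A mode of index $m$ lowers the energy by $m$. In all modules below, $D$ is diagonalizable and bounded below, with finite-dimensional eigenspaces in each $Y_n$. If $y\in Y_n$ is killed by the positive modes, then
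\begin{equation}\label{top}
Dy=\bigl(f_0e_0+h_q(n+\half)\bigr)y.
\end{equation}

We use three kinds of modules, each freely generated by a vector killed by the positive modes.
\begin{itemize}
\item The relaxed Verma module $R(h)$: the generator $y_0$ has degree $0$ and energy $h$.
\item $V^+(u)$ for $u\in\HH$: the generator has degree $u-\half$ and is killed by $e_0$.
\item $V^-(u)$ for $u\in\HH$: the generator has degree $u+\half$ and is killed by $f_0$.
\end{itemize}
The generators of $V^\pm(u)$ have energy $h_q(u)$. The lowest energy space of $R(h)$, called its \emph{top}, has the basis $y_n:=e_0^ny_0$, $y_{-n}:=f_0^ny_0$ $(n\geq0)$.

\begin{lem}\label{relax}
\begin{enumerate}
\item If $(h,q)$ has no positive root, $f_0$ is bijective on $R(h)$. If $u$ is the least positive root, there is an exact sequence
$$0\to V^-(u)\to R(h)\to V^+(u)\to0,$$
and $V^-(u)$ consists of the vectors killed by a power of $f_0$.
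\item If $(h,q)$ has no negative root, $e_0$ is bijective on $R(h)$. If $v$ is the greatest negative root, there is an exact sequence
$$0\to V^+(v)\to R(h)\to V^-(v)\to0,$$
and $V^+(v)$ consists of the vectors killed by a power of $e_0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{top} we have $f_0y_{n+1}=(h-h_q(n+\half))y_n$ for $n\geq0$, while $f_0y_n=y_{n-1}$ for $n\leq0$. This gives (1) for the tops. Each module is the tensor product of its top with the enveloping algebra of the negative modes, on which ${\sf ad}f_0$ is locally nilpotent. Hence injectivity, bijectivity and local nilpotence of $f_0$ pass from the top to the module. Part (2) is symmetric.
\end{proof}

\subsection{Verma modules}

When $a\neq0$ we also allow $u\in\C$ in this subsection. Then $V^+(u)$ means the Verma module of highest $H_0$-weight $q/a+2u-1$.

\begin{prp}\label{verma}
\begin{enumerate}
\item A non-zero homomorphism $V^+(w)\to V^+(u)$ exists if and only if $w\in\Pi(u,q)$. It is injective and unique up to a scalar.
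\item The composition factors of $V^+(u)$ are the simple quotients of the $V^+(w)$ with $w\in\Pi(u,q)$, each occurring once. Every submodule is a sum of submodules $V^+(w)$.
\item We have $|\Pi_d(u,q)|\leq2$, and every element of rank $d+1$ is reached from every element of rank $d$.
\end{enumerate}
\end{prp}

\begin{proof}
For $a\neq0$ this is the structure theorem for $\widehat{\mf{sl}}_2$ Verma modules at non-critical level \cite{Mal} (see also \cite{KK,KT}). To compare notations, put $\mu=q/a+2u$. The Kac--Kazhdan conditions are $\mu=r-s/a$ with $r\geq1,s\geq0$, and $\mu=-r+s/a$ with $r,s\geq1$. They say that $u\to u-r$ and $u\to u+r$, respectively, are steps.

For $a=0$, the module $V^+(u)$ is the polynomial ring in $e_{-m}$ $(m\geq1)$ and $f_{-m}$ $(m\geq0)$. The remaining modes act by
$$e_m=(m+q)\,\partial/\partial f_{-m},\qquad f_m=(m-q)\,\partial/\partial e_{-m}.$$
If $q\notin\Z$, the module is simple and there are no steps. If $q\in\Z$, exactly one variable $\zeta$ is central: $\zeta=e_{-q}$ for $q\geq1$, and $\zeta=f_q$ for $q\leq0$. The non-zero graded submodules are then $\zeta^mV^+(u)\simeq V^+(u\pm m)$, with the sign of $q-\half$. This agrees with the definition of a step.
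\end{proof}

\begin{cor}\label{bgg}
The simple quotient of $V^+(u)$ has a resolution whose $d$-th term is $\bigoplus_{w\in\Pi^*_d(u,q)}V^+(w)$.
\end{cor}

\begin{proof}
Let $N_d\subset V^+(u)$ be the sum of the $V^+(w)$ of rank $d$. Then $N_1$ is the maximal submodule. If $\Pi_d=\{w,w'\}$, comparing composition factors gives $V^+(w)\cap V^+(w')=N_{d+1}$. So
$$0\to N_{d+1}\to V^+(w)\oplus V^+(w')\to N_d\to0$$
is exact. If $|\Pi_d|\leq1$, then $N_d$ is zero or a Verma module. Splice these sequences.
\end{proof}

\subsection{Relaxed Verma modules}

\begin{prp}\label{rbgg}
Let $(h,q)$ be typical. If $a=q=0$, then $R(h)$ is simple. Otherwise, with $u$ as in Theorem \ref{Main1}\,(2), a simple quotient of $R(h)$ has a resolution whose $d$-th term is $\bigoplus_{w\in\Pi^*_d(u,q)}R(h_q(w))$.
\end{prp}

\begin{proof}
Let $a=0$. The top of $R(h)$ is graded simple by \eqref{top}, and $R(h)$ is its tensor product with $\C[e_{-m},f_{-m}\mid m\geq1]$. If $q\notin\Z\setminus\{0\}$, all partial derivatives in these variables are available, and $R(h)$ is simple. Otherwise $\zeta$ is one of the variables, $R(h)/\zeta R(h)$ is simple, and $\zeta R(h)\simeq R(h+|q|)$. This is the claim.

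Let $a\neq0$. We use twisted localization \cite{Mat}, as in \cite[\S2.4]{KS}. Let ${\sf F}$ be the exact functor which inverts $f_0$ and twists the action by conjugation with $f_0^\gamma$. Here $\gamma\in\C$ is chosen to move the $H_0$-weights of $V^+(u)$ into $q/a+2\Z$.

For $w\in\Pi(u,q)$, the module ${\sf F}V^+(w)$ is induced from a top of energy $h_q(w)$ which is one-dimensional in each degree. The solutions of $h_q(x)=h_q(w)$ are $w$ and $-q/a-w$. Modulo $\Z$ they agree with the solutions of $h_q(x)=h$, so they are not in $\HH$. By \eqref{top} the top is simple, and ${\sf F}V^+(w)\simeq R(h_q(w))$.

Let $L$ be the simple quotient of $V^+(u)$. By Corollary \ref{bgg}, it remains to show that ${\sf F}L$ is simple. The choice of $u$ means that $q/a+2u\notin\Z_{>0}$, so $f_0$ is injective on $L$. Hence ${\sf F}L$ is a simple module over the localized algebra. By Lemma \ref{relax}, $f_0e_0$ is invertible on the finite-dimensional weight spaces of $R(h)$, and therefore on those of any submodule of ${\sf F}L$. Such a submodule is thus stable under $f_0^{-1}$, and is either $0$ or ${\sf F}L$.
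\end{proof}

\section{BGG type resolution for simple $\mf{ns}_2$-modules}

\subsection{Notations}\label{nsnot}

The algebra $\mf{ns}_2$ at central charge $c$ is spanned by $1$, even elements $L_m,J_m$ $(m\in\Z)$ and odd elements $G^\pm_r$ $(r\in\HH)$. The $L_m$ satisfy the Virasoro relations, and the other non-zero brackets are
\begin{gather*}
[L_m,J_n]=-nJ_{m+n},\qquad[L_m,G^\pm_r]=(\tfrac m2-r)G^\pm_{m+r},\\
[J_m,J_n]=\tfrac c3m\delta_{m+n,0},\qquad[J_m,G_r^\pm]=\pm G^\pm_{m+r},\\
[G^+_r,G^-_s]=2L_{r+s}+(r-s)J_{r+s}+\tfrac c3(r^2-\tfrac14)\delta_{r+s,0}.
\end{gather*}
Let $\mf n_-$ be the span of the negative modes. The $\Z_2$-grading of modules plays no role and is suppressed. We abbreviate $[u,q]:=(h_q(u),q)$ and $\M[u,q]:=\M_{h_q(u),q}$.

For $u\in\HH$, let $\K(u,q)$ be freely generated by a vector of $(L_0,J_0)$-weight
$$\bigl(h_q(u)+\half(u-\half)^2,\ q+u-\half\bigr)$$
which is killed by $L_m,J_m$ $(m>0)$, $G^+_r$ $(r\geq-u)$ and $G^-_r$ $(r\geq u)$. Thus $\K(\half,q)$ is a chiral Verma module, and $\K(u,q)$ is a spectral flow twist of $\K(\half,q+a(2u-1))$. The mirror image of $\K(u,q)$ is $\K(-u,1-q)$.

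Put $\ch:={\sf tr}\,x^{L_0}z^{J_0}$. The Poincar\'e--Birkhoff--Witt (PBW) theorem gives
\begin{equation}\label{char}
\ch\M_{h,q}=x^hz^q\,\Xi,\qquad\ch\K(u,q)=\frac{x^{h_q(u)}z^q\,\Xi}{1+zx^u},
\end{equation}
where $\Xi:=\prod_{m\geq1}(1+zx^{m-\frac12})(1+z^{-1}x^{m-\frac12})(1-x^m)^{-2}$ and we expand in increasing powers of $x$.

\subsection{The coset functor}

Let $\Lambda=\bigoplus_{n}\Lambda_n$ be the Fock space of fermions $\psi^\pm_r$ $(r\in\HH)$ with $[\psi^+_r,\psi^-_s]=\delta_{r+s,0}$, graded by charge. Each $\Lambda_n$ is irreducible under the modes $\alpha_m$ of ${:}\psi^+\psi^-{:}$. Its lowest vector $|n\rangle$ has $L_0^\psi=n^2/2$, and is killed by $\psi^\pm_r$ for $r>\mp n$.

For an $\mf a$-module $Y$, the operators
$$G^+_r=\sqrt2\sum_me_m\psi^+_{r-m},\quad G^-_r=\sqrt2\sum_mf_m\psi^-_{r-m},\quad J_m=I_m+(1-2a)\alpha_m$$
generate an action of $\mf{ns}_2$ on $\widetilde\Omega(Y):=\bigoplus_nY_n\otimes\Lambda_n$. For $a\neq0$ this is the Kazama--Suzuki construction \cite[\S2.4]{Sa}. The required relations are identities between normally ordered fields which are polynomial in $a$, so they persist at $a=0$. There they give the twisted free field realization at $c=3$ (cf.\,\cite{FR}).

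If $a\neq0$, the action commutes with the Heisenberg algebra $\beta_m:=\half H_m-\alpha_m$, whose level is non-zero. We let $\Omega(Y)$ be the subspace killed by all $\beta_m$ with $m>0$. If $a=0$, we put $\Omega(Y):=\widetilde\Omega(Y)$. In both cases $\Omega$ is exact, and $L_0=D+L_0^\psi$ on $\Omega(Y)$. For $a=0$ this last formula is read off from $[G^+_{1/2},G^-_{-1/2}]$. Therefore
\begin{equation}\label{chO}
\ch\Omega(Y)=\prod_{m\geq1}(1-x^m)^{-\delta_{a,0}}\sum_{n\in\Z}z^{q+n}x^{n^2/2}\,{\sf tr}_{Y_n}x^D.
\end{equation}

For $a\neq0$ the next proposition follows from \cite{Sa}. We give a proof which also covers $a=0$.

\begin{prp}\label{functor}
The functor $\Omega$ is fully faithful, and $Y'\mapsto\Omega(Y')$ is a bijection from the submodules of $Y$ to those of $\Omega(Y)$. Moreover,
$$\Omega(R(h))\simeq\M_{h,q},\qquad\Omega(V^+(u))\simeq\K(u,q),\qquad\Omega(V^-(u))\simeq\K(u,q+1).$$
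\end{prp}

\begin{proof}
Let $X\subset\Omega(Y)$ be a submodule. Let $\widetilde X$ be the $\beta$-module generated by $X$, or $X$ itself if $a=0$. It is stable under $\alpha_m$, which equals $J_m-2a\beta_m$ or $J_m-q\delta_{m,0}$, respectively. Hence $\widetilde X=\bigoplus Y'_n\otimes\Lambda_n$ for some subspaces $Y'_n\subset Y_n$.

Apply $G^\pm_r$ to $y\otimes|n\rangle$ with $y\in Y'_n$. The non-zero vectors among the $\psi^\pm_s|n\rangle$ are linearly independent. Letting $r$ vary, we see that $Y'$ is stable under all $e_m$ and $f_m$. So $Y'$ is a submodule and $X=\Omega(Y')$. The functor is exact and faithful by \eqref{chO}, which gives the bijection. Applying the bijection to the graph of a homomorphism shows that $\Omega$ is full.

Let $y\in Y_n$ be the generator of $R(h)$, $V^+(u)$ or $V^-(u)$. Then $y\otimes|n\rangle$ satisfies the defining relations of $\M_{h,q}$, $\K(u,q)$ or $\K(u,q+1)$, respectively, and generates $\Omega(Y)$ by the above. We get three surjections. The first is bijective by \eqref{char}, \eqref{chO} and Jacobi's triple product identity. The characters of $V^+(u)$ and $V^-(u)$ add up to that of $R(h_q(u))$, and $\ch\K(u,q)+\ch\K(u,q+1)=\ch\M[u,q]$. So the other two are bijective as well.
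\end{proof}

In particular, Proposition \ref{verma} holds with $\K(w,q)$ in place of $V^+(w)$. We use this without further comment.

\begin{proof}[Proof of Theorem \ref{Main1}]
In case (1), Lemma \ref{relax} shows that $\K(u,q')$ is a quotient of $\M_{h,q}$, so its simple quotient is $\LL_{h,q}$. Apply $\Omega$, with parameter $q'$, to Corollary \ref{bgg}. In case (2), apply $\Omega$ to Proposition \ref{rbgg}.
\end{proof}

\subsection{Homomorphisms between Verma modules}

For $\M=\M_{h,q}$, Lemma \ref{relax} provides two submodules $\M^\pm$. If $u$ is the least positive root and $v$ is the greatest negative root, then
\begin{equation}\label{pm}
\begin{aligned}
\M^+&\simeq\K(u,q+1),&\qquad\M/\M^+&\simeq\K(u,q),\\
\M^-&\simeq\K(v,q),&\M/\M^-&\simeq\K(v,q+1).
\end{aligned}
\end{equation}
We put $\M^+:=0$ or $\M^-:=0$ if the corresponding root does not exist. We have $\M^+\cap\M^-=0$, because $e_0$ is injective on $V^-(u)$.

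\begin{lem}\label{hw}
The lowest $L_0$-eigenspace of $\K(u,q)$ is a line, of weight $[u,q]$ if $u>0$ and of weight $[u,q-1]$ if $u<0$. For $u>0$, the module $\K(u,q)$ is a highest weight module if and only if $u$ is the least positive root of $[u,q]$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{char}. For $u>0$ the line is spanned by $f_0^{u-1/2}y\otimes|0\rangle$, where $y$ generates $V^+(u)$. It generates $\K(u,q)$ if and only if $e_0^{u-1/2}f_0^{u-1/2}y\neq0$. By \eqref{top}, this means that there is no root between $0$ and $u$.
\end{proof}

The bound on the charge in the next lemma is known (cf.\,\cite{DG}). We also need the location of the images.

\begin{lem}\label{hom}
Let $g\colon\M'\to\M$ be a non-zero homomorphism between Verma modules of charges $q'$ and $q$. Then $q'-q\in\{0,\pm1\}$, and the following hold.
\begin{enumerate}
\item If $q'=q\pm1$, then $g(\M')\subset\M^\pm$ and $g(\M'^{\pm})=0$.
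\item If $q'=q$, then $g(\M'^\pm)\subset\M^\pm$.
\item Let $q'=q$ and $\M^-=0$. If $\M'^+\neq0$, then $g(\M'^+)\neq0$. If $\M'^-\neq0$, then $g(\M')\subset\M^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a module \emph{$b$-bounded} if the real part of $L_0-\half(J_0-b)^2$ is bounded below on its weights. For $m\in\Z$, \eqref{chO} shows that $\Omega(Y)$ is $(q+m)$-bounded if and only if $D+mn$ is bounded below on $Y$, where $n$ is the degree. Hence $\M_{h,q}$ is $q$-bounded. By Proposition \ref{functor}, $\K(w,q)$ is both $q$-bounded and $(q-1)$-bounded.

Let $\Omega(Y)$ be a non-zero $(q+m)$-bounded submodule of $\M$, with $m\geq1$. The operator $f_{-1}$ is injective on $R(h)$ and changes $D+mn$ by $1-m$. So $m=1$. Then $f_0$ lowers $D+n$, so it is locally nilpotent on $Y$, and $\Omega(Y)\subset\M^+$. Symmetrically, if $m\leq-1$, then $m=-1$ and $\Omega(Y)\subset\M^-$.

Now $\M'$ is $q'$-bounded and $\M'^\pm$ is $(q'\pm1)$-bounded. This gives the bound on $q'-q$, together with (1) and (2). For (3), if $\M'^+\neq0$, then $\M'/\M'^+$ is $(q-1)$-bounded, so $g$ cannot factor through it. If $\M'^-\neq0$, then $g$ factors through $\M'/\M'^-$ by (2), and this quotient is $(q+1)$-bounded.
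\end{proof}

\section{Untwisted resolutions}

In this section we prove Theorem \ref{Main2}. Throughout, $u$ is the least positive root of $(h,q)$, and $\M:=\M_{h,q}$. By \eqref{diff},
\begin{equation}\label{other}
w\in\HH\setminus\{u\}\text{ is a root of }[u,q+j]\iff n_q(u,w)=-j.
\end{equation}
If $(h,q)$ has a negative root, we let $v$ be the greatest one and put
$$\W:=\M/(\M^+\oplus\M^-)\simeq\K(u,q)/\K(v,q).$$
In that case $n_q(w,w')=a(w+w'-u-v)$.

\subsection{Two lemmas on ranks}

\begin{lem}\label{rankone}
Let $a\neq0$, and let $u\to w$ be a step. Suppose that $n_0:=n_q(u,w)$ is the least positive or the greatest non-positive element of $\Z\cap(q+a\Z)$. Then $w$ has rank one.
\end{lem}

\begin{proof}
Along a step $w_1\to w_2$ in $\Pi(u,q)$, the function $h_{q-n_0}$ changes by
$$(w_2-w_1)\bigl(n_q(w_1,w_2)-n_0\bigr).$$
By the choice of $n_0$ this is non-negative, and it vanishes only if $n_q(w_1,w_2)=n_0$. Since $h_{q-n_0}(w)=h_{q-n_0}(u)$, the first step $u\to w_1$ of any chain from $u$ to $w$ has $n_q(u,w_1)=n_0$. As $a\neq0$, this forces $w_1=w$.
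\end{proof}

\begin{lem}\label{ladder}
Let $a=p'/p$ with $p,p'$ coprime and positive, and suppose that the negative root $v$ exists.
\begin{enumerate}
\item If $p\mid u-v$, then $\W$ is simple.
\item Let $p\nmid u-v$. List the elements $\geq u$ of $(u+p\Z)\cup(v+p\Z)$ as $u=u_0<u_1<\cdots$, and put $v_m:=u+v-u_m$. Then $\Pi_d(u,q)=\{u_d,v_{d-1}\}$ for $d\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\bar w:=u+v-w$. The steps from $w$ lead exactly to those $w'\in\bar w+p\Z$ which satisfy $w'>\max(w,\bar w)$, or satisfy both $w'<w$ and $w'\leq\bar w$. In case (1), every step from $u$ therefore ends at $v$ or at the end of a step from $v$. So $\K(v,q)$ is the maximal submodule of $\K(u,q)$. In case (2), the steps are
$$u_m\to u_{m+1+2k},\quad u_m\to v_{m+2k},\quad v_m\to v_{m+1+2k},\quad v_m\to u_{m+2+2k}$$
for $k\geq0$, and the ranks follow.
\end{proof}

\subsection{Existence}

Suppose that $w>0$ is the least positive root of $[w,q+j]$ for every $j\geq0$. Splicing the sequences given by \eqref{pm}, we obtain the resolution
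$$\cdots\to\M[w,q+2]\to\M[w,q+1]\to\M[w,q]\to\K(w,q)\to0$$
(cf.\,\cite{SS,FSST}). We call it the \emph{staircase} of $\K(w,q)$. For $w<0$, under the mirror hypothesis, the staircase of $\K(w,q)$ has the terms $\M[w,q-1-j]$.

\begin{prp}\label{ex1}
If (i) holds and there is no negative root, then $\LL_{h,q}$ has an untwisted resolution.
\end{prp}

\begin{proof}
By \eqref{other}, no $[u,q+j]$ with $j\geq0$ has a root less than $u$. So $\K(u,q)$ has a staircase, and the steps from $u$ end exactly at the elements of $\Sigma^+$. If $\Sigma^+=\emptyset$, then $\K(u,q)$ is simple and we are done. Otherwise its maximal submodule is $\K(w,q)$, where $w=u+1$ if $a=0$, and $\Sigma^+=\{w\}$ if $a\neq0$. Put $n:=n_q(u,w)\geq1$.

We claim that no $[w,q+j]$ with $j\geq0$ has a root $w'<w$. This is clear for $a=0$, since then $q\geq1$. For $a\neq0$, such a root gives $a(u-w')=n+j$. Then $w^*:=w+u-w'$ satisfies $w^*>u$, $w^*\neq w$ and $n_q(u,w^*)=2n+j$. This contradicts $\Sigma^+=\{w\}$. Thus $\K(w,q)$ also has a staircase.

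For every $j\geq0$, $u\to w$ is a step at charge $q+j$. So there is an embedding $\iota_j\colon\K(w,q+j)\to\K(u,q+j)$. Use $\Omega$ with parameter $q+j$. Then $\iota_{j+1}$ comes from an embedding $V^-(w)\to V^-(u)$. By Lemma \ref{relax}, inverting $e_0$ turns these two modules into $R(h_{q+j}(w))$ and $R(h_{q+j}(u))$. Hence $\iota_{j+1}$ extends to an embedding
$$g_j\colon\M[w,q+j]\to\M[u,q+j].$$
The image of $g_j$ is not contained in $\M[u,q+j]^+$, because $f_0$ is not locally nilpotent on a relaxed Verma module. So $g_j$ induces a non-zero multiple of $\iota_j$ on the quotients. After rescaling the $\iota_j$ successively, $(g_j)$ is a map of staircases which lifts $\iota_0$. Its mapping cone resolves $\LL_{h,q}$.
\end{proof}

\begin{prp}\label{ex2}
Suppose that $v$ exists. If (i) holds, or if (ii) holds with $p\mid u-v$, then $\LL_{h,q}$ has an untwisted resolution.
\end{prp}

\begin{proof}
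It suffices to show that $\W$ is simple and that $\M^+\simeq\K(u,q+1)$ and $\M^-\simeq\K(v,q)$ have staircases.

If $a=0$, then $h=q=0$ and $u=-v=\half$, and all three claims are clear.

If $a\neq0$ and (i) holds, then $\Sigma^+=\emptyset$, because $w\in\Sigma^+$ would give $2v-w\in\Sigma^-$. So $u\to v$ is the only step from $u$, and $\W$ is simple. The staircase of $\M^+$ exists by \eqref{other}. A root $w>v$ of $[v,q-j]$ with $j\geq1$ would give $u+v-w\in\Sigma^-$. So the staircase of $\M^-$ exists too.

In case (ii), $\W$ is simple by Lemma \ref{ladder}. The second solutions of the quadratic equations for the roots of $[u,q+j]$ and $[v,q-j]$ are $v-j/a<0$ and $u+j/a>0$. So both staircases exist.
\end{proof}

The remaining case of (ii) uses a vanishing of extensions, in the spirit of \cite{RC}.

\begin{prp}\label{ex3}
Let $a=1/p$ with $p\in\Z_{>0}$, and suppose that $v$ exists and $p\nmid u-v$. For $i,j\geq0$ with $i\equiv j\bmod2$, let $\nu_{i,j}$ be the weight with roots $u_i$ and $v_j$. Then $\LL_{h,q}$ has a resolution whose $d$-th term is $\bigoplus_{i+j=2d}\M_{\nu_{i,j}}$.
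\end{prp}

\begin{proof}
We have $u_{i+2}=u_i+p$ and $v_{j+2}=v_j-p$. So $\nu_{i,j}$ has charge $q+\frac{j-i}2$, and these weights are distinct. Put $\ell(\nu_{i,j}):=\frac{i+j}2$.

\emph{Step 1.} Apply Lemma \ref{ladder}\,(2) to the weights $\nu_{i,j}$ and $\nu_{i,j+2}$. By Lemma \ref{hw} and its mirror image, the composition factors of $\M_{\nu_{i,j}}/\M^+_{\nu_{i,j}}$ have highest weights $\nu_{i+m,j+m}$ and $\nu_{i+m+2,j+m}$ $(m\geq0)$. Those of $\M^+_{\nu_{i,j}}$ are given by the same formulas with $j+2$ in place of $j$. Hence every composition factor $\LL_{\nu'}$ of the maximal submodule of $\M_\nu$ has $\ell(\nu')>\ell(\nu)$.

\emph{Step 2.} Write $H_k(X):=H_k(\mf n_-,X)$. The modules $\K(u_d,q)$ and $\K(v_{d-1},q)$ have staircases, which are minimal free resolutions over $U(\mf n_-)$. So their $k$-th homology groups are lines, of weights $\nu_{d,d+2k}$ and $\nu_{d+1+2k,d-1}$ respectively. These weights are all distinct, so the spectral sequence of the resolution in Theorem \ref{Main1} degenerates. Thus $H_d(\LL_{h,q})$ contains each $\nu$ with $\ell(\nu)=d$ once, and no other weight.

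\emph{Step 3.} Consider weight modules whose $L_0$-eigenspaces are finite-dimensional, with eigenvalues in $h+\half\Z_{\geq0}$. Let $\mathcal O_d$ consist of those whose composition factors are all of the form $\LL_{\nu'}$ with $\ell(\nu')\geq d$. Let $\ell(\nu)=d\leq\ell(\nu')$, and let $\vee$ denote the contragredient dual. In the category of weight modules,
$$\Ext^1(\M_\nu,\LL_{\nu'})=\Ext^1(\LL_{\nu'},\M_\nu^\vee).$$
Since $\Ext^1(\M_{\nu'},\M_\nu^\vee)=0$, the right-hand side is a quotient of $\Hom(N,\M_\nu^\vee)$, where $N$ is the maximal submodule of $\M_{\nu'}$. This space is zero by Step 1, because every non-zero submodule of $\M^\vee_\nu$ contains $\LL_\nu$.

Any $Z\in\mathcal O_d$ has a finite filtration whose factors are simple or have all $L_0$-eigenvalues greater than that of $\nu$. Factors of the second kind have no homomorphisms from, and no extensions by, $\M_\nu$. It follows that $\Hom(\M_\nu,-)$ is exact on $\mathcal O_d$, and that $\dim\Hom(\M_\nu,Z)=[Z:\LL_\nu]$.

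\emph{Step 4.} Start with $Z_0:=\LL_{h,q}$. Suppose that $Z_d\in\mathcal O_d$ and $H_k(Z_d)\simeq H_{k+d}(\LL_{h,q})$ for all $k\geq0$. Consider the evaluation map
$$P_d:=\bigoplus_{\ell(\nu)=d}\M_\nu\otimes\Hom(\M_\nu,Z_d)\longrightarrow Z_d.$$
By Steps 1 and 3, its kernel $Z_{d+1}$ and its cokernel $Q$ lie in $\mathcal O_{d+1}$. For any module $X$, a weight $\nu$ of $H_0(X)$ gives a non-zero map $X\to\M_\nu^\vee$, so $\LL_\nu$ is a composition factor of $X$. Since $H_0(Q)$ is a quotient of $H_0(Z_d)$, Step 2 gives $H_0(Q)=0$. Hence $Q=0$.

Likewise, $H_0(Z_{d+1})\to H_0(P_d)$ is zero. The long exact sequence now gives $H_0(P_d)\simeq H_d(\LL_{h,q})$ and $H_k(Z_{d+1})\simeq H_{k+1}(Z_d)$. The $P_d$ form the required resolution.
\end{proof}

\subsection{Non-existence}

Suppose now that $\LL_{h,q}$ has an untwisted resolution $(P_\bullet,\partial)$. We also write $\partial$ for the augmentation. If a component of $\partial$ between two Verma summands is an isomorphism, we can split off the corresponding contractible complex. Doing this degree by degree, we may assume that no component is surjective. Then $\partial P_{j+1}\subset\mf n_-P_j$, and so $P_0=\M$. Exactness also gives the following.
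\begin{enumerate}
\item[(M)] The image of a Verma summand of $P_j$ is not contained in the sum of the images of the other summands.
\end{enumerate}
Indeed, otherwise $\Ker\partial$ would contain a vector outside $\mf n_-P_j$. In particular, $\partial$ is non-zero on every summand. By Lemma \ref{hom}, the summands of $P_j$ have charges $q+m$ with $m\in\Z$ and $|m|\leq j$.

\begin{lem}\label{edge}
For every $j\geq0$, $u$ is the least positive root of $[u,q+j]$, and $P_j$ has exactly one summand of charge $q+j$. This summand is $\M_j:=\M[u,q+j]$, and $\partial\M_{j+1}=\M_j^+$.
\end{lem}

\begin{proof}
The first two claims hold for $j=0$. Assume them for $j$. We have $\partial\M_j^+=0$; for $j\geq1$ this follows from Lemma \ref{hom}. So $\M_j^+$ lies in the projection of $\partial P_{j+1}$ to $\M_j$.

Let $\xi$ be the generator of $\M_j^+\simeq\K(u,q+j+1)$. It corresponds to $y_{u+1/2}\otimes|u+\half\rangle$. By \eqref{chO}, it spans a weight space of $\M_j$, on which $L_0-\half(J_0-q-j)^2$ takes the value $h_{q+j}(u)$. Hence $\xi$ lies in the image of a single summand $\M'$ of $P_{j+1}$.

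The charge of $\M'$ is not $q+j$. Otherwise $\M'$ would have a larger lowest $L_0$-eigenvalue than $\M_j$, and $L_0-\half(J_0-q-j)^2$ would exceed $h_{q+j}(u)$ on all of $\M'$. The charge is not $q+j-1$ either, because $\M_j^+\cap\M_j^-=0$. So it is $q+j+1$, and $\M'$ maps onto $\M_j^+$. By Lemma \ref{hw}, $u$ is the least positive root of $[u,q+j+1]$ and $\M'=\M[u,q+j+1]$.

Finally, by Lemma \ref{hom}, $\partial$ maps every summand of $P_{j+1}$ of charge $q+j+1$ into $\M_j^+$. So $\partial\M'=\M_j^+$, and $\M'$ is the only such summand by (M).
\end{proof}

Let $N_j$ be the image of $\Ker(\partial|_{P_j})$ under the projection
$$P_j\to\M_j/\M_j^+\simeq\K(u,q+j).$$
It is a proper submodule, and $N_0$ is the maximal submodule.

\begin{lem}\label{second}
Suppose that $\M_j^-=0$, that $w$ has rank one in $\Pi(u,q+j)$, and that $\K(w,q+j)\subset N_j$. Then $w>0$, the weight $[w,q+j]$ has no root less than $w$, and $\K(w,q+j+1)\subset N_{j+1}$.
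\end{lem}

\begin{proof}
By Lemma \ref{hom}, $N_j$ is the sum of the images of the summands of $P_{j+1}$ of charge $q+j$. Each non-zero image is a proper highest weight submodule of $\K(u,q+j)$, so it equals some $\K(w',q+j)$ with $w'\neq u$. One of them contains the composition factor indexed by $w$. As $w$ has rank one, $w'=w$ for this summand $\M'$.

By Lemma \ref{hw}, $w>0$, it is the least positive root of $[w,q+j]$, and $\M'=\M[w,q+j]$. Let $g\colon\M'\to\M_j$ be the component of $\partial$. Lemma \ref{hom}\,(3) gives $\M'^-=0$, so there is no negative root. It also gives $g(\M'^+)\neq0$. Hence $g(\M'^+)$ is the submodule $\K(w,q+j+1)$ of $\M_j^+\simeq\K(u,q+j+1)$.

The other summands of $P_j$ have charge less than $q+j$, so $\partial=g$ on $\M'^+$ by Lemma \ref{hom}. Given $\xi\in\M'^+$, choose $\eta\in\M_{j+1}$ with $\partial\eta=g(\xi)$. Then $\eta-\xi\in\Ker\partial$, so the class of $\eta$ lies in $N_{j+1}$. Since $\partial$ induces an isomorphism $\M_{j+1}/\M_{j+1}^+\simeq\M_j^+$, the last claim follows.
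\end{proof}

\begin{prp}\label{nec1}
If $(h,q)$ has no negative root, then (i) holds.
\end{prp}

\begin{proof}
Suppose that (i) fails. If $a=0$, then $q\in\Z_{<0}$. Every element of $\HH$ is a root of $[u,0]$, so $u=\half$ by Lemma \ref{edge}. Then $-\half$ has rank one, contradicting Lemma \ref{second} for $j=0$.

Let $a\neq0$. Either $\Sigma^-\neq\emptyset$, or $|\Sigma^+|\geq2$, in which case $a$ is rational and $q\in\Z+a\Z$. In both cases there is a least integer $s\geq0$ with $q+s\in a\Z$. Define $u'\in\HH$ by $n_q(u,u')=-s$. It is a root of $[u,q+s]$.

If $u'<u$, then $u'<0$ by Lemma \ref{edge}. By Lemma \ref{rankone}, $u'$ has rank one. This contradicts Lemma \ref{second} for $j=0$.

So $u'\geq u$. Then $a$ is rational, for otherwise $u'$ is the only $w\in\HH$ with $n_q(u,w)\in\Z$, and $\Sigma^\pm=\emptyset$. Write $a=p'/p$ in lowest terms with $p'>0$, allowing $p<0$. Then $0\leq s<p'$, and the integer values of $n_q(u,\cdot)$ on $\HH$ are
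$$n_q(u,u'+mp)=mp'-s\qquad(m\in\Z).$$
Put $w:=u'+p$. We claim that $w>u$ and $w>u-p$. This is clear if $p>0$. If $p<0$, then $\Sigma^-=\emptyset$, so $|\Sigma^+|\geq2$. This means $u'+2p>u$, which gives the claim.

Let $0\leq j\leq s$. The weight $[u,q+j]$ has no root other than $u$ and $u'$, so $\M_j^-=0$. Also $n_{q+j}(u,w)=p'-s+j$ lies between $1$ and $p'$. So $w$ has rank one in $\Pi(u,q+j)$ by Lemma \ref{rankone}. We may therefore apply Lemma \ref{second} for $j=0,1,\dots,s$ in turn, and conclude that $[w,q+s]$ has no root less than $w$. But $n_{q+s}(w,u-p)=0$, so $u-p$ is such a root.
\end{proof}

\begin{prp}\label{nec2}
If $(h,q)$ has a negative root, then (i) or (ii) holds.
\end{prp}

\begin{proof}
We have $n_q(u,w)=a(w-v)$. If $a=0$ or $a\notin\mathbb Q$, then $\Sigma^\pm=\emptyset$ and (i) holds.

Let $a=-p'/p$ with $p,p'$ coprime and positive. Then $\Sigma^+=\emptyset$, and $\Sigma^-=\emptyset$ unless $u-v>p$. Assume $u-v>p$. For $m\geq1$, $v+mp$ is a root of $[u,q+mp']$, and $u-mp$ is a root of $[v,q-mp']$. By Lemma \ref{edge} and its mirror image, no $v+mp$ lies in the interval $(0,u)$, and no $u-mp$ lies in $(v,0)$. This forces $u<p$ and $v>-p$. But then $0<v+p<u$, a contradiction.

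It remains to exclude the case $a=p'/p>0$ with $p'>1$ and $p\nmid u-v$. We use the notation of Lemma \ref{ladder}\,(2). By Lemma \ref{edge} and its mirror image, $P_1$ has summands $\M[u,q+1]$ and $\M[v,q-1]$, with images $\M^+$ and $\M^-$. The maximal submodule of $\W$ is a non-zero quotient of $\K(u_1,q)$, so it is a highest weight module. Some summand $\M'$ of $P_1$ must map onto it, and $\M'=\M[u_1,q]$. By (M),
$$P_1=\M[u,q+1]\oplus\M'\oplus\M[v,q-1].$$

The map $\partial\colon\M'\to\M$ is injective. Indeed, it induces maps $\M'/\M'^\pm\to\M/\M^\pm$, which are non-zero because $\M'\to\W$ is non-zero. These are maps $\K(u_1,q)\to\K(u,q)$ and $\K(v_1,q+1)\to\K(v,q+1)$, so they are injective. The kernel thus lies in $\M'^+\cap\M'^-=0$.

The projection of $\partial P_2=\Ker\partial$ to $\M'$ is the kernel of $\M'\to\W$. It is strictly larger than $\M'^+\oplus\M'^-$, because the composition factor indexed by $u_2$ occurs in $\K(u_1,q)/\K(v_1,q)$ but not in $\W$. By Lemma \ref{hom}, $P_2$ therefore has a summand $\M''$ of charge $q$ with a non-zero component in $\M'$.

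Since $q\in a\Z$ and $p'>1$, we have $q\pm1\notin a\Z$. So $[u,q+1]$ has no negative root and $[v,q-1]$ has no positive root. By Lemma \ref{hom}\,(1), the other two components of $\partial$ on $\M''$ vanish. Thus $0\neq\partial\M''\subset\M'$. As $\partial$ is injective on $\M'$, this contradicts $\partial^2=0$.
\end{proof}

Propositions \ref{ex1}--\ref{ex3} prove the sufficiency in Theorem \ref{Main2}, and Propositions \ref{nec1} and \ref{nec2} prove the necessity.

\begin{ex}
For $(h,q)=(-\half,-1)$ we have $u=\half$ and $-\half\in\Sigma^-$, and there is no negative root when $a>0$. So $\LL_{-1/2,-1}$ has no untwisted resolution, whatever the central charge.
\end{ex}

\section{Applications}\label{app}

\subsection{Application 1: Characters}

Theorem \ref{Main1} and \eqref{char} give the character of every simple highest weight module, including those at $c=3$.

\begin{cor}
In cases (1) and (2) of Theorem \ref{Main1}, $\ch\LL_{h,q}$ equals respectively
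$$z^{q'}\Xi\sum_{d\geq0}\sum_{w\in\Pi^*_d(u,q')}\frac{(-1)^dx^{h_{q'}(w)}}{1+zx^w}
\qquad\text{and}\qquad
z^{q}\,\Xi\sum_{d\geq0}\sum_{w\in\Pi^*_d(u,q)}(-1)^dx^{h_q(w)}.$$
The excepted case $a=q=0$, $h\neq0$ has character $x^h\Xi$.
\end{cor}

\subsection{Application 2: Minimal models}

Let $c=c_{p,p'}$, so that $a=p'/p$. In our notation, D.\,Adamovi\'c's classification \cite[Theorems 7.1 and 7.2]{Ad} states that the simple $L_c$-modules are the $\LL_{h,q}$ satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] $(h,q)$ has roots $u>0>v$ with $u-v\leq p-1$.
\item[(b)] $q^2+4ah+a^2=(ar-s)^2$ for some integers $1\leq r\leq p-1$ and $1\leq s\leq p'-1$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Main3}]
If $p'=1$, only (a) occurs, and Proposition \ref{ex3} gives (1).

Let $p'>1$. Typical modules have an untwisted resolution by Theorem \ref{Main1}. Let $(h,q)$ be atypical. By the mirror symmetry we may assume that it has a least positive root $u$. Note that $q^2+4ah+a^2=(q+2au)^2$. So in both (a) and (b) we have $q\in\Z+a\Z$. As $a$ is a positive rational number, $\Sigma^-\neq\emptyset$, and (i) fails.

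In case (a), $p\nmid u-v$, so (ii) fails. In case (b), a negative root $v$ would give $a(u-v)=\pm(ar-s)$, and hence $p'\mid s$. This is impossible, so (ii) fails again. Theorem \ref{Main2} now gives (2). The vacuum weight $(0,0)$ is atypical, with roots $\pm\half$.
\end{proof}

\end{document}
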